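# Exactly flat pseudo-Landau levels from density-assisted tunneling, and their stability against back action

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped condensate can imitate strain for a second atomic species by controlling its tunneling on a honeycomb lattice. The existing proposal gives dispersive, approximate Landau levels and treats the condensate as a rigid background. Here we show that a round trap, combined with a coupling that treats all three bonds alike, leads to a problem that is solvable at every strain strength and trap position. On the infinite lattice it is unitarily equivalent to two Dirac operators on the hyperbolic plane in a uniform field, one for each half of the Brillouin zone. All its Landau levels are therefore exactly flat, and the valley index is exactly conserved. In a finite cloud, we prove that the levels remain flat to exponential accuracy away from the edge. We then bound their linewidth in the full Bose-Fermi mixture, including back action and quantum and thermal fluctuations, at any fermion filling. The ratio of linewidth to cyclotron gap vanishes for large, weakly interacting clouds.

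## I. Introduction

Nonuniform strain acts on the Dirac fermions of a honeycomb lattice as a magnetic field with opposite signs in the two valleys [1]. The resulting pseudo-Landau levels (LLs) have been seen in graphene [2] and in photonic structures [3,4]. They are usually not flat, because strain also deforms the Dirac cones [5]. An additional strain can reduce this dispersion [4,6].

A few lattice models have perfectly degenerate levels. Poli, Arkinstall and Schomerus [7] and Rachel, Göthel, Arovas and Vojta [8] solved a triangular flake with linear triaxial strain. Their solution needs hoppings that are integer multiples of one energy and that vanish on the boundary. Exact levels also occur in Fock-state lattices with square-root hoppings [9]. For general linear triaxial strain, Wagner, de Juan and Nguyen [10] derived a continuum theory to second order in the strain. They found constant field and constant negative curvature at that order, and checked the corresponding energies numerically.

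Optical lattices are difficult to deform, although misaligned beams offer one route [11]. Jamotte, Goldman and Di Liberto [12] proposed to let the density of a Bose-Einstein condensate (BEC) of ↑ atoms control the tunneling of ↓ atoms. A BEC confined along one axis then produces uniaxial strain, and they numerically identified the first five, tilted, LLs. The attraction of this scheme is that the strain is itself a quantum field. Their analysis, however, replaces that field by its mean value and omits the force exerted on it by the ↓ atoms.

In this paper, we use their second coupling scheme with an isotropic trap, which produces triaxial strain. We establish three results.

1. For all real parameters, the strained lattice is exactly equivalent to two hyperbolic Dirac operators, Eq. (9). Its level energies, Eq. (10), are those of Refs. [7,8,10]. What is new is that they are exact without fine tuning or a continuum limit, that the whole spectrum is determined, and that the valleys decouple exactly.
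2. In a finite cloud, the levels survive with exponentially small width, Eqs. (14) and (15). In a large enough cloud, almost their full degeneracy survives.
3. In the interacting mixture, the linewidth obeys the nonperturbative bound (27).

Section II solves the strained lattice. Section III introduces the mixture and treats finite clouds, and Sec. IV goes beyond mean-field theory. Section V discusses implementation and limitations, and Sec. VI concludes.

## II. Triaxial strain on the honeycomb lattice

Let $\boldsymbol\delta_1,\boldsymbol\delta_2,\boldsymbol\delta_3$ be the bond vectors, of length $a$, from sublattice $\mathcal A$ to sublattice $\mathcal B$. We consider the single-particle Hamiltonian $h$ with matrix element $-t_j(\mathbf r)$ between $\mathbf r\in\mathcal A$ and $\mathbf r+\boldsymbol\delta_j$, where

$$
t_j(\mathbf r)=t_0-\frac{2w}{3a^2}\,\boldsymbol\delta_j\cdot\Big(\mathbf r+\frac{\boldsymbol\delta_j}{2}-\mathbf r_c\Big),\qquad \Lambda\equiv\frac{3t_0}{w}. \tag{1}
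$$

The energies $t_0,w>0$ and the center $\mathbf r_c$ are arbitrary. For weak strain, $\Lambda\gg1$, the usual expansion around the Dirac points gives the magnetic length $\ell_B=a\sqrt\Lambda/2$. In this section we make no expansion and take the lattice to be infinite.

### A. Ladder operators

Label $\mathbf r\in\mathcal A$ by $x=(x_1,x_2,x_3)$ with $x_j=t_j(\mathbf r)/w$. Label its neighbor $\mathbf r+\boldsymbol\delta_j$ by $x-e_j$, where $e_j$ is a unit vector. On both sublattices the position is then $\mathbf r_c-\sum_jx_j\boldsymbol\delta_j$, and the fractional parts $\theta_j$ of the $x_j$ are the same at every site.

Let $\mathcal L_s$ be the set of $x\in\theta+\mathbb Z^3$ with $\sum_jx_j=s$. Then $\mathcal A=\mathcal L_{\Lambda-1}$, $\mathcal B=\mathcal L_{\Lambda-2}$, and

$$
h=-w\begin{pmatrix}0&K_+\\K_-&0\end{pmatrix},\qquad
K_-|x\rangle=\sum_jx_j|x-e_j\rangle,\qquad
K_+|x\rangle=\sum_j(x_j+1)|x+e_j\rangle. \tag{2}
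$$

Terms with different $j$ commute, and $(x_j+1)^2-x_j^2=2x_j+1$. Hence

$$
K_-K_+-K_+K_-=2s+3\quad\text{on }\mathcal L_s. \tag{3}
$$

For $\theta=0$, this $\mathfrak{su}(1,1)$ relation is the recursion used in Ref. [8].

The hoppings are unbounded, so domains need some care. Take a cutoff equal to 1 for $|x|\le R$ that decreases linearly to 0 at $|x|=2R$. Its commutators with $K_\pm$ are bounded uniformly in $R$ and supported on $|x|\ge R-1$. They therefore tend to zero on every square-summable vector.

It follows that $h$ is self-adjoint on $\{\psi\in\ell^2:h\psi\in\ell^2\}$, and that $K_\pm$ may be moved across a scalar product whenever the vectors involved are in $\ell^2$. Applying Eq. (3) to cut-off vectors and their differences also gives

$$
\|K_+f\|^2=\|K_-f\|^2+(2s+3)\|f\|^2<\infty \tag{4}
$$

whenever $f\in\ell^2(\mathcal L_s)$ and $K_-f\in\ell^2$.

### B. Each valley is a hyperbolic plane

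For $f$ on $\mathcal L_s$, define $F(\varphi)=\sum_xf(x)e^{ix\cdot\varphi}$. A common shift of the three $\varphi_j$ by $\chi$ multiplies $F$ by $e^{is\chi}$. A shift of one $\varphi_j$ by $2\pi$ also changes only its phase. Thus $|F|$ is defined on the Brillouin zone, through $\varphi_j=\mathbf k\cdot\boldsymbol\delta_j$. In this representation

$$
K_-=-i\sum_je^{-i\varphi_j}\,\partial_{\varphi_j}. \tag{5}
$$

Apart from a set of measure zero, the points $z_j=e^{i\varphi_j}$ are distinct and have one of two cyclic orders. This divides the zone into two halves. Each contains one Dirac point of the unstrained lattice, where the $z_j$ form an equilateral triangle.

We treat the half $\varphi_1<\varphi_2<\varphi_3<\varphi_1+2\pi$. The other follows by exchanging the indices 2 and 3.

We use a classical fact, familiar from the representation theory of $SL(2,\mathbb R)$ [13]. Exactly one Möbius map of the unit disk takes a given triple of boundary points to any other triple with the same cyclic order. With $\omega_j=e^{2\pi ij/3}$, we can therefore write

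$$
z_j=e^{i\chi}\,\frac{\omega_j-\zeta}{1-\bar\zeta\omega_j},\qquad|\zeta|<1. \tag{6}
$$

The variable $\chi$ is the common shift, and $\zeta$ is a global coordinate on the half-zone. In these coordinates

$$
K_-=-e^{-i\chi}\big[(1-|\zeta|^2)\partial_\zeta-i\bar\zeta\,\partial_\chi\big],\qquad
d^3\varphi=6\sqrt3\,\frac{1-|\zeta|^2}{|1-\zeta^3|^2}\,d\chi\,d^2\zeta. \tag{7}
$$

To verify the first formula, apply it to Eq. (6). The result is 1 for each $j$, as it is for Eq. (5), and these three values determine the vector field.

For the second formula, the derivatives of $\varphi_j$ with respect to $(\chi,\zeta,\bar\zeta)$ are $1$, $i/(\omega_j-\zeta)$ and $-i\omega_j/(1-\bar\zeta\omega_j)$. Multiply row $j$ by $(\omega_j-\zeta)(1-\bar\zeta\omega_j)$. Up to a phase, the determinant becomes $1-|\zeta|^2$ times the Vandermonde determinant of the $\omega_j$, whose modulus is $3\sqrt3$. Passing to real coordinates gives a further factor 2.

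Now set

$$
F=e^{is\chi}\,(1-\bar\zeta^3)\,(1-|\zeta|^2)^{-3/2}\,u(\zeta). \tag{8}
$$

Up to a constant independent of $s$, the squared norm on the half-zone is $\int|u|^2(1-|\zeta|^2)^{-2}d^2\zeta$. This is the area measure of the Poincaré disk. Since $1-\bar\zeta^3$ commutes with $\partial_\zeta$, the operator $K_-$ acts on $u$ as $-[(1-|\zeta|^2)\partial_\zeta+(s+\frac32)\bar\zeta]$. Putting $s=\Lambda-1$ and including both halves, we obtain

$$
h\simeq\bigoplus_{\text{two valleys}}w\begin{pmatrix}0&D^\dagger\\D&0\end{pmatrix},\qquad
D=(1-|\zeta|^2)\,\partial_\zeta+\big(\Lambda+\tfrac12\big)\bar\zeta. \tag{9}
$$

We must still exclude a coupling of the two halves through their common boundary. Smooth spinors with compact support in the open halves correspond to rapidly decreasing lattice states, and Eq. (9) holds on them.

On this domain the right-hand side is essentially self-adjoint by Chernoff's theorem [14]. That theorem applies to any symmetric first-order operator with smooth coefficients and bounded principal symbol on a complete Riemannian manifold. The operator thus has only one self-adjoint extension, which must be $h$. This proves the unitary equivalence (9).

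### C. Spectrum and valley conservation

The Landau Hamiltonian of the hyperbolic plane in a field $b$ is

$$
H_b=-(1-|\zeta|^2)^2\partial_\zeta\partial_{\bar\zeta}+b(1-|\zeta|^2)(\zeta\partial_\zeta-\bar\zeta\partial_{\bar\zeta})+b^2|\zeta|^2 .
$$

Its spectrum is known [15]. It consists of infinitely degenerate eigenvalues $(2\nu+1)|b|-\nu(\nu+1)$, for integers $0\le\nu<|b|-\frac12$, and of the absolutely continuous part $[b^2+\frac14,\infty)$.

With $b=\Lambda+\frac12$, we have $D^\dagger=-(1-|\zeta|^2)\partial_{\bar\zeta}+(b-1)\zeta$. Multiplication gives $D^\dagger D=H_b-b$ and $DD^\dagger=H_{b-1}+b-1$. The spectrum of $h$ therefore consists of the infinitely degenerate levels $\pm E_\nu$, with

$$
E_\nu=w\sqrt{\nu(2\Lambda-\nu)},\qquad\nu=0,1,2,\dots,\quad\nu<\Lambda, \tag{10}
$$

and of an absolutely continuous part $|E|\ge3t_0$. Throughout the band $|E|<3t_0$ of the unstrained lattice, the spectrum contains only flat levels. For comparison, the levels of Ref. [12] carry a dispersive factor $\sqrt{1\mp q_ya}$, where $q_y$ is the momentum measured from a Dirac point.

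Equation (9) also shows that $h$ commutes with the operator equal to $\pm1$ on the two half-zones,

$$
\mathcal V=\operatorname{sgn}\sum_j\sin\big[\mathbf k\cdot(\boldsymbol\delta_{j+1}-\boldsymbol\delta_j)\big],\qquad\boldsymbol\delta_4\equiv\boldsymbol\delta_1. \tag{11}
$$

The sum of sines is commonly used as an approximate valley operator [16]. Here its sign is exactly conserved. Since $\mathcal V$ does not depend on $t_0$, $w$ or $\mathbf r_c$, no sequence of quenches of these parameters transfers weight between the valleys.

## III. Model

We consider bosonic ↑ atoms, with operators $\hat b_{\mathbf r}$ and $\hat n_{\mathbf r}=\hat b^\dagger_{\mathbf r}\hat b_{\mathbf r}$, and fermionic ↓ atoms, with operators $\hat c_{\mathbf r}$. On a finite piece of the lattice, their Hamiltonian is

$$
\begin{aligned}
\hat H={}&-J\sum_{\mathbf r\in\mathcal A,j}\big(\hat b^\dagger_{\mathbf r}\hat b_{\mathbf r+\boldsymbol\delta_j}+\text{h.c.}\big)+\frac U2\sum_{\mathbf r}(\hat n_{\mathbf r}-\bar n_{\mathbf r})^2\\
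&-\sum_{\mathbf r\in\mathcal A,j}\big[t+g(\hat n_{\mathbf r+\boldsymbol\delta_j}-\hat n_{\mathbf r})\big]\big(\hat c^\dagger_{\mathbf r}\hat c_{\mathbf r+\boldsymbol\delta_j}+\text{h.c.}\big),
\end{aligned} \tag{12}
$$

with $J,t\ge0$ and $U,g>0$. We have completed the square in the onsite energy by defining

$$
\bar n_{\mathbf r}=n_p-\frac{V}{2U}|\mathbf r-\mathbf r_c|^2-d\,\mathbb 1_{\mathcal A}(\mathbf r).
$$

The constant $n_p$ fixes the chemical potential, and $V>0$ is the strength of an isotropic trap. The last term is an optional sublattice offset $Ud\ge0$ for the ↑ atoms. Up to its overall sign, the interspecies coupling is that of the second driving scheme of Ref. [12].

### A. Thomas-Fermi regime for the ↑ atoms

The Thomas-Fermi (TF) approximation replaces $\hat n_{\mathbf r}$ by $\max(\bar n_{\mathbf r},0)$. Call the resulting single-particle Hamiltonian $h_{\rm TF}$. Inside the cloud, its hoppings are exactly those of Eq. (1), with

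$$
t_0=t+gd,\qquad w=g\kappa,\qquad\kappa\equiv\frac{3Va^2}{2U}. \tag{13}
$$

We assume $t_0>0$. The level energies are independent of the atom number and of the position of the trap. It remains to control the edge of the cloud, and our estimates hold whatever the hoppings are beyond it.

Take a disk of radius $R>a$ around a site $\mathbf r$, such that all bonds touching the disk lie in the cloud. Let $t_m$ be the largest $|t_j|$ on those bonds. Fix a level $E=\pm E_\nu$ of $h$, with projector $P$ and distance $G$ to the rest of the spectrum.

We follow the method of Combes and Thomas [17]. Define

$$
f(\mathbf r')=\gamma\min(|\mathbf r'-\mathbf r|,R-a),\qquad e^{\gamma a}=1+\frac{G}{12t_m}.
$$

Then $\|e^fhe^{-f}-h\|\le3t_m(e^{\gamma a}-1)=G/4$. On the circle of radius $G/2$ around $E$, the resolvent of $e^fhe^{-f}$ has norm at most $4/G$. Integrating over this circle gives $\|e^fPe^{-f}\|\le2$. The part of $\psi=P|\mathbf r\rangle$ at distances of at least $R-a$ therefore has norm at most $\eta\equiv2e^{-\gamma(R-a)}$.

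Let $\Pi$ restrict to the disk. Then $\|(h_{\rm TF}-E)\Pi\psi\|=\|[h,\Pi]\psi\|\le3t_m\eta$. Let $P'$ project onto the eigenstates of $h_{\rm TF}$ within $3t_m\sqrt\eta$ of $E$. It follows that $\|(1-P')\Pi\psi\|\le\sqrt\eta$, and so

$$
\langle\mathbf r|P|\mathbf r\rangle=\langle\mathbf r|\Pi\psi\rangle\le\sqrt{\langle\mathbf r|P'|\mathbf r\rangle\langle\mathbf r|P|\mathbf r\rangle}+\sqrt\eta .
$$

Bounding the geometric mean by the arithmetic mean yields

$$
\langle\mathbf r|P'|\mathbf r\rangle\ \ge\ \langle\mathbf r|P|\mathbf r\rangle-2\sqrt\eta. \tag{14}
$$

Each ideal peak thus appears in the local density of states of the finite cloud, with exponentially small width and loss of weight. For fixed $\nu$ and $t_m=O(t_0)$, the decay length $1/\gamma$ is of order $\ell_B$. This covers the weak-strain regime, where the hoppings vary little across the cloud.

### B. Degeneracy of the levels

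Let $\triangle$ be the triangle of sites with all $x_j\ge0$. It has $(\Lambda-\sum_j\theta_j)^2\simeq\Lambda^2$ sites. Together with their neighbors, these lie within a distance $\Lambda a$ of $\mathbf r_c$, and we now assume that the cloud covers them.

We will prove the following. For every integer $L\ge1$ with $5^L\ge6\Lambda$, and every level $E=\pm E_\nu$,

$$
\#\Big\{\text{eigenvalues of }h_{\rm TF}\text{ within }5w\sqrt\Lambda\;5^{-L/2}\text{ of }E\Big\}\ \ge\ \Lambda-\nu-2Q-2, \tag{15}
$$

where $Q=\sqrt{5\Lambda(L+1)}$ and eigenvalues are counted with multiplicity. We may assume $\Lambda>2Q$, since otherwise there is nothing to prove. In particular $L<\Lambda$.

*Explicit eigenstates.* Let $k_\pm$ be the parts of $K_\pm$ with $j=1,2$, and let $y=x_1+x_2$. They satisfy Eqs. (3) and (4) with $2y+2$ in place of $2s+3$. For $m\in\theta_1+\theta_2+\mathbb Z$ with $m\ge2$, define

$$
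v_{m,0}=\sum_{x_1+x_2=m}\frac{(-1)^{x_1-\theta_1}}{x_1!\,x_2!}\,|x_1,x_2\rangle,\qquad v_{m,l}=k_+^l\,v_{m,0}.
$$

Factorials are understood as gamma functions. The coefficients are $O(|x_1|^{-m-1})$ by the reflection formula, and direct substitution gives $k_-v_{m,0}=0$. By induction,

$$
k_-v_{m,l}=l(2m+l+1)\,v_{m,l-1},\qquad\|v_{m,l}\|^2=l!\,(2m+2)_l\,\|v_{m,0}\|^2, \tag{16}
$$

where $(\cdot)_l$ is the rising factorial. Vectors with different $m$ are orthogonal, as one sees by moving the larger power of $k_+$ across the scalar product.

With $q=\Lambda-\nu$ and $p=q-1-m$, set

$$
f_0=\sum_{l\ge0}\frac{(-p)_l}{l!\,(2m+2)_l}\;v_{m,l}\otimes|x_3=p-l\rangle,\qquad f_i=K_+^if_0. \tag{17}
$$

Equation (16) gives $K_-f_0=0$. The terms of $\|f_0\|^2$ are $O(l^{-2q-1})$, so $f_0$ is square summable. By Eqs. (3) and (4), so is every $f_i$, and $K_-f_i=i(2q+i)f_{i-1}$. The normalized vectors

$$
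\psi_m\propto\big(f_\nu,\ \mp(E_\nu/w)f_{\nu-1}\big),\qquad f_{-1}\equiv0,
$$

are therefore orthonormal eigenstates of $h$ with energy $\pm E_\nu$.

Each sublattice component $f$ of $\psi_m$ lives on a layer $\mathcal L_s$ with $s\le\Lambda-1$ and is a combination of the vectors $v_{m,l}\otimes|x_3\rangle$. It satisfies

$$
[y(y+1)-k_+k_-]f=m(m+1)f, \tag{18}
$$

$$
[s(s+2)-m(m+1)-K_+K_-]f=[q^2-1-m(m+1)]f. \tag{19}
$$

We keep the values $Q\le m\le q-Q-1$. There are at least $q-2Q-2$ of them and at most $\Lambda$. For these values, both eigenvalues in Eqs. (18) and (19) are at least $Q^2=5\Lambda(L+1)$.

*A tail estimate.* Let $M$ be a real symmetric tridiagonal matrix on a chain $x\in\theta+\mathbb Z$, possibly terminated from above. Put $\rho(x)=M_{xx}+|M_{x,x-1}|+|M_{x,x+1}|$, and suppose that

$$
\rho(x)\le4\Lambda(L+1)\ \ \text{for }x<L,\qquad|M_{x,x+1}|\le\Lambda(L+1)\ \ \text{for }0\le x<L. \tag{20}
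$$

We claim that a normalized eigenvector with eigenvalue $\lambda\ge5\Lambda(L+1)$ has weight at most $5^{-L}$ on $x<1$.

Let $u_x$ be the modulus of this eigenvector, and let $W_k=\sum_{x<k}u_x^2$. The eigenvalue equation gives

$$
[\lambda-\rho(x)]\,u_x^2\le\sum_{x'=x\pm1}|M_{xx'}|\,u_x(u_{x'}-u_x).
$$

Sum over $X\le x<k$, for $k=1,\dots,L$. Each interior bond contributes $-|M_{xx'}|(u_x-u_{x'})^2\le0$. The lower boundary term is nonpositive if $u_{X-1}\le u_X$, which holds along a sequence $X\to-\infty$ because $u$ is square summable.

At the upper boundary, $u_x(u_{x+1}-u_x)\le u_{x+1}^2/4$. Equation (20) then gives $4W_k\le W_{k+1}-W_k$. Iterating proves $W_1\le5^{-L}$.

*Confinement to the triangle.* First apply this estimate to Eq. (18), on a line of fixed $y$ with $0\le y\le\Lambda-1$, taking $x=x_1$ or $x=x_2$. With $c(x)=(x+1)(y-x)$, the matrix elements are

$$
M_{x,x+1}=-c(x),\qquad M_{xx}=c(x)+c(x-1).
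$$

Only positive values of $c$ contribute to $\rho$. These occur for $-1<x<y$, where $c(x)\le\Lambda(x+1)$. Also $|c(x)|\le\Lambda(x+1)$ for $0\le x<L$. Hence Eq. (20) holds.

Next apply it to Eq. (19), in the normalized basis $v_{m,l}\otimes|x\rangle$ with $x=x_3$ and $y=m+l=s-x$. Here

$$
M_{xx}=2xy+2x+y,\qquad M_{x,x+1}=-(x+1)\sqrt{y(y+1)-m(m+1)}.
$$

The square root is at most $y+\frac12$, so

$$
\rho(x)\le2xy+2x+y+|x+1|\big(y+\tfrac12\big)+|x|\big(y+\tfrac32\big).
$$

The right-hand side equals $-\frac12$ for $x\le-1$. It is at most $2\Lambda+\frac12$ for $-1<x<0$, and at most $4\Lambda(x+1)$ for $x\ge0$. Equation (20) holds again.

Let $\Sigma$ be the set of sites with some $x_j<1$. The second application covers $x_3<1$, and the first covers the rest of $\Sigma$. Each $\psi_m$ thus has weight at most $3\cdot5^{-L}$ on $\Sigma$. By the Cauchy-Schwarz inequality, any normalized combination $\psi$ of the $\psi_m$ has weight at most $\epsilon^2\equiv3\Lambda\,5^{-L}\le\frac12$ there.

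Now let $\Pi$ restrict to $\triangle$. Bonds leaving $\triangle$ have amplitude below $w$ and both ends in $\Sigma$, and no site belongs to more than two of them. Therefore

$$
\frac{\|(h_{\rm TF}-E)\Pi\psi\|}{\|\Pi\psi\|}=\frac{\|[h,\Pi]\psi\|}{\|\Pi\psi\|}\le\frac{2w\epsilon}{\sqrt{1-\epsilon^2}}<5w\sqrt\Lambda\;5^{-L/2}. \tag{21}
$$

This holds on a subspace of dimension at least $q-2Q-2$. If the energy window contained fewer eigenstates, some vector of the subspace would be orthogonal to all of them and would violate Eq. (21). This proves Eq. (15).

For example, take $L\simeq\sqrt\Lambda$. The widths then decrease faster than any power of $\Lambda$, while the levels together contain at least $\Lambda^2[1-O(\Lambda^{-1/4})]$ states.

## IV. Validation beyond mean-field theory

We return to the full Hamiltonian (12) and make no approximation. Averages refer to its Gibbs state at temperature $T$, with $k_B=1$ and $T=0$ understood as a limit. The bosons are grand canonical, and the fermions may have any fixed number or chemical potential. All boson moments are finite because the energy grows quadratically with the boson number.

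### A. Density fluctuations and back action

Let $\sigma$ be the smallest positive integer satisfying

$$
\sigma\ge\max\left\{2\Big(\frac{Jn_p}{U}\Big)^{1/4},\ 2\Big(\frac TU\Big)^{1/2},\ \frac{24J+4g}{U}\right\}, \tag{22}
$$

and assume $n_p\ge2\sigma$. We call the sites with $\bar n_{\mathbf r}\ge n_p/2$ the core of the cloud. We will show that every core site satisfies

$$
\Delta_{\mathbf r}\equiv\big\langle(\hat n_{\mathbf r}-\bar n_{\mathbf r})^2\big\rangle^{1/2}\le3\sigma. \tag{23}
$$

This controls both the fluctuations and the shift of the mean density. The first two scales in Eq. (22) are those expected from the harmonic theory of an array of condensates [18]. Other rigorous estimates of local boson numbers concern ground-state tails and high-temperature moments [19]. Here we need concentration around the TF profile on a scale far below the filling.

We use the energy-entropy balance inequality [20]. For an operator $A$ acting on the bosons, it reads

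$$
\langle A^\dagger[\hat H,A]\rangle\ge T\,\langle A^\dagger A\rangle\ln\frac{\langle A^\dagger A\rangle}{\langle AA^\dagger\rangle}. \tag{24}
$$

It is Jensen's inequality for $e^{-(E_f-E_i)/T}$ with weights $p_i|A_{fi}|^2$, where $p_i$ are the Gibbs probabilities.

The interspecies coupling can be written as $\sum_{\mathbf r}\hat n_{\mathbf r}\hat F_{\mathbf r}$. The back-action force is $\hat F_{\mathbf r}=\pm g\sum_{\mathbf r'}(\hat c^\dagger_{\mathbf r}\hat c_{\mathbf r'}+\text{h.c.})$, with the sum over neighbors of $\mathbf r$. It couples only two fermionic modes, so $\|\hat F_{\mathbf r}\|\le\sqrt3\,g$ at any filling.

*Largest density.* Take $A=\hat b_{\mathbf r}$ at a site where $\langle\hat n_{\mathbf r}\rangle$ reaches its maximum $n_*$. The right-hand side of Eq. (24) is at least $-T$. Using $\langle\hat n^2\rangle\ge n_*^2$ and $|\langle\hat b^\dagger_{\mathbf r}\hat b_{\mathbf r'}\rangle|\le n_*$, we find

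$$
Un_*\big(n_*-n_p-\tfrac12\big)\le T+(3J+\sqrt3\,g)\,n_*.
$$

If $n_*>n_p$, Eq. (22) then gives $n_*\le n_p+\frac12+\frac\sigma2+\frac\sigma8$. In all cases, $n_*\le2n_p$.

*Resetting one site.* Fix a core site, drop its label, and let $n_0$ be the integer nearest to $\bar n$. We choose operators that reset the atom number to about $n_0$ while disturbing the phase only slightly.

For integers $l$, define $\phi_l=\sigma^{-1/2}\cos(\pi l/2\sigma)$ if $|l|<\sigma$, and $\phi_l=0$ otherwise. Then

$$
\sum_l\phi_l^2=1,\qquad\sum_l\phi_l\phi_{l-1}=\cos\frac{\pi}{2\sigma},\qquad\sum_ll^2\phi_l^2\le\frac{\sigma^2}{3}.
$$

The last bound follows from $|l|\cos(\pi l/2\sigma)\le\pi\sigma/8$. It implies $B^2\equiv\sum_l\phi_l^2(n_0+l-\bar n)^2\le7\sigma^2/12$.

For $k\in\mathbb Z$, let

$$
A_k=\sum_{l\ge-k}\phi_l\,|n_0+l\rangle\langle k+l|
$$

in the Fock basis of the site. All occupations that appear are nonnegative, because $\sigma\le\bar n$. Write $\hat b=\hat S\sqrt{\hat n}$, with $\hat S=\sum_{n\ge1}|n-1\rangle\langle n|$. Direct summation gives, for any function $u$,

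$$
\sum_kA_k^\dagger u(\hat n)A_k=\sum_l\phi_l^2\,u(n_0+l),\qquad
\sum_kA_k^\dagger\hat bA_k=\beta\hat S,
$$

where $\beta=\sum_l\phi_l\phi_{l-1}\sqrt{n_0+l}$. In particular, $\sum_kA_k^\dagger A_k=1$. The energy change $\delta E=\sum_k\langle A_k^\dagger[\hat H,A_k]\rangle$ is therefore

$$
\delta E=\frac U2(B^2-\Delta^2)+\big\langle(n_0-\hat n)\hat F\big\rangle+2J\operatorname{Re}\sum_{\mathbf r'}\big\langle\hat b^\dagger_{\mathbf r'}\hat S(\sqrt{\hat n}-\beta)\big\rangle. \tag{25}
$$

*Upper bound on $\delta E$.* The inequality $|\sqrt n-\sqrt{\bar n}|\le|n-\bar n|/\sqrt{\bar n}$ and the Cauchy-Schwarz inequality give

$$
\big\langle(\sqrt{\hat n}-\beta)^2\big\rangle^{1/2}\le\frac{\Delta+B}{\sqrt{\bar n}}+\frac{\pi^2\sqrt{\bar n}}{8\sigma^2}.
$$

The last term of Eq. (25) is at most $6J\sqrt{n_*}$ times this quantity. Since $n_*\le2n_p$ and $n_p/2\le\bar n\le n_p$, it is at most $12J(\Delta+\sigma)+10.5\,Jn_p/\sigma^2$. The middle term is at most $\sqrt3\,g(\Delta+\frac12)$. With $Y=\Delta/\sigma$, Eq. (22) yields

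$$
\delta E\le\frac{U\sigma^2}{2}\,\big(2.9+Y-Y^2\big).
$$

*Lower bound on $\delta E$.* The numbers $\langle A_k^\dagger A_k\rangle$ form the probability distribution of $n-l$, where $l$ is drawn independently with probability $\phi_l^2$. Its variance $v$ is at most $\Delta^2+\sigma^2/3$. The entropy of an integer variable is at most $\frac12\ln[2\pi e(v+\frac1{12})]$ [21].

Moreover, $\langle A_kA_k^\dagger\rangle\le1/\sigma$. Summing Eq. (24) over $k$, and using $\ln(ez)\le z$ and $T\le U\sigma^2/4$, we obtain

$$
\delta E\ge-\frac T2\ln\Big[2\pi e\Big(Y^2+\frac5{12}\Big)\Big]\ge-\frac{U\sigma^2}{2}\Big(\frac{Y^2}{4}+0.6\Big).
$$

The two bounds imply $\frac34Y^2\le Y+3.5$, so $Y<3$. This proves Eq. (23).

### B. Linewidth of the Landau levels

Let $\psi$ be a normalized single-particle state whose support, together with all neighboring sites, lies in the core. Its exact spectral function $\mathcal S_\psi(\omega)$ is the Fourier transform of $\langle\{\hat c_\psi(\tau),\hat c^\dagger_\psi\}\rangle$. It is a probability distribution that includes both particle addition and particle removal. We define the linewidth around an energy $E$ by

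$$
\Gamma^2=\int(\omega-E)^2\,\mathcal S_\psi(\omega)\,d\omega .
$$

Let $h[\hat n]$ be the operator-valued hopping matrix in Eq. (12), and let $X=[\hat H,\hat c^\dagger_\psi]-E\hat c^\dagger_\psi$. Inserting eigenstates of $\hat H$ gives $\Gamma^2=\langle\{X^\dagger,X\}\rangle$.

The operator $X$ creates a fermion in the orbital $(h[\hat n]-E)\psi$. Its coefficients commute with each other and with the fermion operators. Hence

$$
\Gamma^2=\big\langle\|(h[\hat n]-E)\psi\|^2\big\rangle. \tag{26}
$$

Write $h[\hat n]=h+g[\delta\hat n,C]$. Here $\delta\hat n$ is diagonal with entries $\hat n_{\mathbf r}-\bar n_{\mathbf r}$. The matrix $C$ has entries $C_{\mathbf r\mathbf r'}=-C_{\mathbf r'\mathbf r}=1$ for neighbors $\mathbf r\in\mathcal A$ and $\mathbf r'\in\mathcal B$, so $\|C\|\le3$.

By Eq. (23), each of $\delta\hat n\,C\psi$ and $C\,\delta\hat n\,\psi$ has root-mean-square norm at most $9\sigma$. We conclude that

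$$
\Gamma\le18\,g\sigma+\|(h-E)\psi\|. \tag{27}
$$

For the truncated Landau states of Sec. III, the second term is exponentially small. By Chebyshev's inequality, at least a fraction $1-\lambda^{-2}$ of the spectral weight lies within $\lambda\Gamma$ of the ideal level.

To compare with the cyclotron gap $E_1=g\kappa\sqrt{2\Lambda-1}$, take $n_p=\kappa\Lambda^2$ with $\Lambda\ge2$. Since $d\le\kappa\Lambda/3$, the core then covers $\triangle$ and its neighbors. With $V_0=3Va^2/2$,

$$
\frac{18g\sigma}{E_1}\le\frac{18}{\sqrt{2\Lambda-1}}\left[\frac1\kappa+2\sqrt{\frac\Lambda\kappa}\Big(\frac J{V_0}\Big)^{1/4}+2\sqrt{\frac{T}{\kappa V_0}}+\frac{24J+4g}{V_0}\right]. \tag{28}
$$

Keep $J$, $V$ and $T$ fixed and $g$ bounded. Let the interaction become weak, $\kappa\to\infty$, and the cloud large, $\Lambda\to\infty$. The condition $n_p\ge2\sigma$ is then eventually satisfied. For all the states in Eq. (21), with $L\simeq\sqrt\Lambda$,

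$$
\frac{\Gamma}{E_1}=O\big(\kappa^{-1/2}+\Lambda^{-1/2}\big), \tag{29}
$$

uniformly in the fermion filling. Any fixed number of LLs thus becomes fully resolved in the interacting mixture. The bosons are far from the Mott regime in this limit, since $Jn_p/U\to\infty$.

The opposite limit admits an exact statement. Suppose that $J=T=0$ and that $\bar n$ is a nonnegative integer. Use the operators $A_k$ with $\sigma=1$ in Eq. (25). Since $|\hat n-\bar n|\le(\hat n-\bar n)^2$, we get $0\le(\sqrt3\,g-U/2)\Delta^2$. If this holds on all relevant sites and $U>2\sqrt3\,g$, the first term of Eq. (27) is absent altogether.

## V. Experimental realization and probing

### A. Floquet scheme

The driving protocol is that of Ref. [12]. The ↓ atoms, with bare hopping $t_b$, see a sublattice offset $\hbar\Omega$, and the interspecies interaction is modulated as $\mathcal U\cos\Omega\tau$. At leading order in $1/\Omega$, and up to a sign convention, the hopping becomes

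$$
t_b\,\mathcal J_1\big[\mathcal U(\hat n_{\mathbf r+\boldsymbol\delta_j}-\hat n_{\mathbf r})/\hbar\Omega\big].
$$

Linearizing the Bessel function gives Eq. (12) with $t=0$ and $g=t_b\,\mathcal U/2\hbar\Omega$.

Reference [12] supplies a uniform hopping through a superposition of two hyperfine states. Equation (13) shows that a static sublattice offset for the bosons can supply it instead, with $t_0=gd$. One internal state of the ↓ atoms then suffices, and $\Lambda=2Ud/Va^2$ is set by the ratio of this offset to the trap energy.

The linearization can be checked at the mean-field level. Since $|\mathcal J_1(z)-z/2|\le|z|^3/16$, each hopping changes by at most $|t_j|^3/2t_b^2$. On the bonds touching $\triangle$, the hoppings are nonnegative and sum to at most $3t_0+w$ at each site. The window in Eq. (15) therefore widens by at most $(3t_0+w)^3/2t_b^2$.

### B. Probing methods and limitations

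Radio-frequency injection and ejection of ↓ atoms probe the two parts of the spectral function. The quantity $E_\nu^2/\nu=6t_0w-w^2\nu$ should be linear in $\nu$, and the lines should not move when the trap is displaced. Band mapping gives access to the valley charge (11) as the population difference between the two half-zones.

Our results have three limitations. First, they concern the effective Hamiltonian (12), so heating and higher-order effects of the drive are not included. Second, exact valley conservation holds for the ideal pattern (1), and the edge of the cloud and density fluctuations can break it. Third, Eqs. (15) and (28) have conservative constants and are informative only for large clouds. In particular, Eq. (28) gives no useful bound at the very shallow trap, $J/Va^2=10^6$, and the system sizes used in Ref. [12].

## VI. Conclusions

A round TF cloud turns density-assisted tunneling into linear triaxial strain. We have solved this lattice problem for all real parameters by mapping each half of the Brillouin zone onto a hyperbolic plane. Its LLs are exactly flat and its valleys exactly decoupled. The levels persist with exponential accuracy in finite clouds, and their linewidth stays controlled when the strain field fluctuates and responds to the fermions.

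Our linewidth is a second moment, so it also counts spectral weight in distant phonon sidebands. The central peak may be much narrower, and its width remains to be determined. Another open question is which correlated states are selected by the condensate-mediated interaction inside a partly filled level.
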